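\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bx}{\mathbf{X}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\bt}{\mathbf{T}}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\tComp}{\mathit{tComp}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSPACE}{\mathrm{PSPACE}}

\begin{document}

\title{The Largest Presheaf Category of Computads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harnik, Makkai and Zawadowski proved that many-to-one computads are equivalent
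to multitopic sets, and hence form a presheaf category. Henry extended this
conclusion to computads in which no generator has an identity as its domain. We
determine exactly how far it extends. The computads over an arbitrary computad
$\by$ form a presheaf category iff they form a cartesian closed category, iff
every generator of $\by$ satisfies a finite condition that we call
\emph{tameness}. In particular, there is a largest sieve of computads that is a
presheaf category. Absence of Eckmann--Hilton symmetries implies tameness in all
dimensions. The converse is true up to dimension $3$ and false in dimension $4$.
Tameness is decidable in polynomial time in dimension $3$, and is
$\PSPACE$-complete in every fixed dimension $\geqslant4$.
\end{abstract}

\section*{Introduction and preliminaries}

Many mathematical structures are assembled from pieces of standard shapes. A
directed graph is glued from points and arrows, and a simplicial set from
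simplices. Structures of such a kind form a \emph{presheaf category}, that is, a
category equivalent to $\Set^{\mathcal{S}^{op}}$ for some small category
$\mathcal{S}$ of shapes.

The \emph{computads} of Street~\cite{S} look like another example. A computad is
a strict $\omega$-category $\bx$ in which each truncation $\bx_n$ arises from
$\bx_{n-1}$ by freely adjoining a set of $n$-cells with prescribed parallel
domains and codomains. Following~\cite{HMZ}, we call these generators
\emph{$n$-indets}; all $0$-cells count as $0$-indets. A \emph{morphism} of
computads is an $\omega$-functor that sends $n$-indets to $n$-indets for all
$n$. The resulting category $\Comp$ is, however, not a presheaf category.
Because of the Eckmann--Hilton argument, it is not even cartesian closed
(cf.~\cite{MZ},~\cite{C}).

Positive results are known under restrictions on the indets. Harnik, Makkai and
Zawadowski~\cite{HMZ} proved that the \emph{many-to-one} computads, in which the
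codomain of each indet is an indet, are equivalent to multitopic sets. These
form a presheaf category by~\cite{HMP}; see~\cite{HT} for a direct treatment.
The strongest result known to us is due to Henry~\cite{H}: the computads in
which no indet has an identity as its domain form a presheaf category, and
dually for codomains. His method applies to the \emph{good} classes of
computads, which are presheaf categories in which, in addition, every cell is
represented uniquely by a pasting diagram.

Each of these categories is a \emph{sieve}, meaning a full subcategory of
$\Comp$ that contains the domain of a morphism whenever it contains the
codomain. A sieve with a terminal object $\by$ is isomorphic to the slice
$\Comp/\by$. It is therefore natural to ask: \emph{for which computads $\by$ is
$\Comp/\by$ a presheaf category?} We answer this question with no hypothesis on
$\by$.

The boundary of an indet $y$ can be made more general, in finitely many ways, by
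giving different names to various appearances of the same indet in it. We call
the results the \emph{unfoldings} of $y$. We say that $y$ is \emph{tame} if any
two unfoldings have a common refinement and no two of them are related by more
than one morphism. Our main result, theorem~\ref{T:main}, states that
\emph{$\Comp/\by$ is a presheaf category iff it is cartesian closed, iff all
indets of $\by$ are tame}. It follows that there is a \emph{largest} sieve that
is a presheaf category (theorem~\ref{T:largest}). It is strictly larger than the
union of all good classes.

One would like to say that tameness is simply the absence of the
Eckmann--Hilton phenomenon. In sections~\ref{S:rigid} and~\ref{S:comparing} we
make this statement precise and settle it. A cell is \emph{rigid} if no proof of
an equality can permute the indet occurrences in one of its factors. An indet
with rigid domain and codomain is always tame. The converse holds for indets of
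dimension $\leqslant3$ and \emph{fails} in dimension $4$.

Sections~\ref{S:deciding} and~\ref{S:lower} show that this failure cannot be
repaired by an easily checked condition. For a finite $\by$, the presheaf
property of $\Comp/\by$ is decidable. It always holds in dimension
$\leqslant2$, can be decided in polynomial time in dimension $3$, and is
\emph{$\PSPACE$-complete in each fixed dimension $\geqslant4$}, even for sieves.
The same arguments show that the word problem for computads is
$\PSPACE$-complete in each fixed dimension $\geqslant3$.

Several of our tools come from earlier work. The content of a cell, the
finiteness properties that follow from it, and the decidability of the word
problem are due to Makkai~\cite{M}. The reduction of presheaf properties to the
representability of boundaries, and its connection with cartesian closedness, go
back to Carboni and Johnstone~\cite{CJ} and to~\cite{M};
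section~\ref{S:tame} is built on these ideas. That occurrences can be permuted
by proofs was observed in~\cite[\S2]{HMZ}. Henry~\cite{H} identified
automorphisms of pasting diagrams as the obstruction to a whole class being
good. Our theorem~\ref{T:rigid} is a version of his criterion for individual
cells of an arbitrary computad, proved through the unique lifting of
factorizations, a property studied by Guetta~\cite{G}. For weak higher
categories the obstruction disappears, see~\cite{DFMRV} and~\cite{Mod}. The
present paper concerns the strict case only.

\medskip

We end the preliminaries by fixing notation. We identify a cell with the
identities over it. Thus, an \emph{$n$-cell} is a cell of dimension
$\leqslant n$, and $\dim u$ is the least $n$ for which $u$ is an $n$-cell. The
$k$-dimensional domain and codomain of $u$ are $d_ku$ and $c_ku$; both equal $u$
if $k\geqslant\dim u$. The composite $u\bullet_kv$ is defined iff $d_ku=c_kv$.
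For an $n$-indet $x$ we write $dx=d_{n-1}x$, $cx=c_{n-1}x$ and
$\partial x=(dx,cx)$; if $n=0$, then $\partial x$ is the empty tuple. The set of
all indets of $\bx$ is $|\bx|$.

\section{Terms, parts and content}\label{S:terms}

Let $\bx$ be a computad and $n\geqslant1$. An \emph{$n$-term} is a well formed
string built, by means of the symbols $\bullet_k$ with $k<n$, from $n$-indets
and from \emph{constants} $1_a$, where $a$ is an $(n-1)$-cell. Its \emph{value}
is the $n$-cell that it denotes. For an $n$-term $\tau$, we write $d_k\tau$,
$c_k\tau$ for the boundaries of its value, and $d\tau=d_{n-1}\tau$,
$c\tau=c_{n-1}\tau$. A \emph{step} replaces a subterm that is one side of one of
the following equations by the other side, both sides being well formed:
\begin{gather*}
(t\bullet_ks)\bullet_kw=t\bullet_k(s\bullet_kw),\\
(t\bullet_kt')\bullet_l(s\bullet_ks')=(t\bullet_ls)\bullet_k(t'\bullet_ls')
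\qquad(l<k),\\
1_{c_kt}\bullet_kt=t,\qquad t\bullet_k1_{d_kt}=t,\qquad
1_a\bullet_k1_b=1_{a\bullet_kb}.
\end{gather*}
A \emph{chain} is a finite sequence of steps. We use the standard construction
of free extensions, as given in~\cite[\S1]{HMZ}.

\begin{theorem}\label{T:terms}
The $n$-cells of the free extension of an $(n-1)$-category by a set of
$n$-indets are the $n$-terms, two terms being identified iff they are joined by
a chain.
\end{theorem}

An \emph{occurrence} in an $n$-term is a place occupied by an $n$-indet. Every
step, and hence every chain, induces a bijection between the occurrences in its
first term and those in its last. A morphism sends chains to chains, compatibly
with these bijections.

In particular, the formal sum $\lambda_n(u)$ of the $n$-indets occurring in a
term for $u$, counted with multiplicity, depends only on $u$. We put
$\lambda_0(u)=u$ for a $0$-cell. We have $\lambda_n(u)=0$ iff $\dim u<n$, so
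morphisms preserve dimension. If $\lambda_n(u)=x_1+\dots+x_m$, then an induction
on terms gives
\begin{equation}\label{E:linear}
\lambda_{n-1}(c_{n-1}u)-\lambda_{n-1}(d_{n-1}u)=
\sum_{i=1}^m\bigl(\lambda_{n-1}(cx_i)-\lambda_{n-1}(dx_i)\bigr).
\end{equation}

\begin{definition}
A factorization $u=v\bullet_kw$ is \emph{proper} if $\dim v>k$ and $\dim w>k$.
The \emph{parts} of $u$ form the least set of cells that contains $u$, and
contains both factors of every factorization, proper or not, of any of its
members. The \emph{support} $\supp u$ is the set of indets that are parts of
$u$.
\end{definition}

The cells $d_ku$ and $c_ku$ are parts of $u$, since
$u=u\bullet_kd_ku=c_ku\bullet_ku$. The next lemma introduces Makkai's
\emph{content} $[u]$. We include a proof.

\begin{lemma}\label{L:content}
One can attach to each cell $u$ a finite sum $[u]$ of indets with nonnegative
integer coefficients, compatibly with morphisms, so that
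\[[x]=x+[dx]+[cx],\qquad[v\bullet_kw]=[v]+[w]-[d_kv]\]
for indets $x$ (with $[x]=x$ in dimension $0$) and for all composites. Moreover:
\begin{enumerate}
\item If $u$ is an $n$-cell, then $[u]-\lambda_n(u)$ involves only indets of
dimension $<n$.
\item If $v$ is a part of $u$, then $[v]\leqslant[u]$ coefficientwise. If $v$ is
a factor in a proper factorization of $u$, then $[v]\neq[u]$.
\item The indets with nonzero coefficient in $[u]$ are those of $\supp u$.
\item A cell is an indet iff it has no proper factorization.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sequences $g=(g_i^-,g_i^+)_{i\geqslant0}$ in the free abelian group
on $|\bx|$ whose entries have a common value $g_\infty$ for all large $i$. Let
$d_kg$ and $c_kg$ be obtained by replacing all entries of index $\geqslant k$ by
$g_k^-$ and by $g_k^+$, respectively. With $g\bullet_kh=g+h-d_kg$, these
sequences form an $\omega$-category. An $n$-cell $g$ in it is determined by its
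boundary and by $g_\infty$, which can be arbitrary. By freeness, we can therefore
define an $\omega$-functor from $\bx$ to this $\omega$-category, dimension by
dimension, letting $[u]$ be the eventual value of the image of $u$ and requiring
the first displayed formula. The second formula follows. Compatibility with
morphisms and statement~\emph{1} follow by induction on dimension and on terms.

The same induction shows that $0\leqslant[d_ku]\leqslant[u]$ and
$0\leqslant[c_ku]\leqslant[u]$ for all $k$. For an indet, this follows from the
statement for its domain and codomain. Let $u=v\bullet_jw$. Then
\begin{equation}\label{E:difference}
[u]-[v]=[w]-[c_jw]\geqslant0,\qquad[u]-[w]=[v]-[d_jv]\geqslant0.
\end{equation}
This settles the case $k\leqslant j$, where $d_ku=d_kw$ and $c_ku=c_kv$. If
$k>j$, then $[d_ku]\geqslant[d_kv]\geqslant0$ and
$[u]-[d_ku]=([v]-[d_kv])+([w]-[d_kw])\geqslant0$, and likewise for $c_k$.

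Now~\eqref{E:difference} holds for every factorization. For a proper one, both
differences are nonzero by~\emph{1}. This proves~\emph{2}, and hence one
inclusion in~\emph{3}. The other follows by induction from the two formulas. If
an indet $x$ had a proper factorization, then $x$ would lie in the support of
one of the factors $v$, giving $[x]\leqslant[v]$, contrary to~\emph{2}. If $u$
is not an indet and $n=\dim u$, then a shortest $n$-term for $u$ is a composite.
This factorization is proper, as otherwise one factor would equal $u$.
\end{proof}

The \emph{size} $\|u\|$ is the sum of the coefficients of $[u]$. A morphism $p$
preserves sizes, satisfies $\supp pu=p(\supp u)$, and sends only indets to
indets. Parts of $u$ have dimension $\leqslant\dim u$. Consequently, the parts
of an $n$-cell are the values of the subterms of the $n$-terms for it.

Suppose that $A\subset|\bx|$ contains the support of each of its elements. The
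cells with support in $A$ are closed under composition and under taking parts.
Every subterm in a chain between terms for such a cell again denotes such a
cell. By theorem~\ref{T:terms}, these cells form a computad whose set of indets
is $A$. We call it a \emph{subcomputad}. Supports of cells and images of
morphisms are subcomputads.

An \emph{expression} for an $n$-cell is a well formed string that denotes it and
is built from indets of any dimension by the symbols $\bullet_k$, $k<n$. Its
\emph{length} is its number of leaves.

\begin{lemma}\label{L:short}
Every $n$-cell $u$ has an expression all of whose compositions are proper. If
$\|u\|\leqslant N$, every such expression has length at most $N^{2n}$.
\end{lemma}

\begin{proof}
Existence follows from~\ref{L:content} by induction on size. The bound is proved
by induction on $n$, the case $n=0$ being trivial. Let $\dim u=n$. At most $N$
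leaves are $n$-indets. Sizes decrease strictly along each branch, so a branch has
at most $N$ nodes. Hence at most $N^2$ nodes denote cells of dimension $n$. Each
of them is a leaf or has at most one child of lower dimension, and such a child
has length at most $N^{2(n-1)}$.
\end{proof}

Finally, we recall three constructions, each performed dimension by dimension.
\emph{Colimits} exist in $\Comp$: one takes the colimit of the sets of
$n$-indets, with the induced boundaries. The \emph{terminal} computad $\bt$ has
one $0$-cell, and exactly one $(n+1)$-indet for each parallel pair of $n$-cells.
We call its indets \emph{shapes}, and the shape of an indet is its image in
$\bt$. The \emph{product} $\bx\times\bz$ in $\Comp/\by$ has as $(n+1)$-indets
the triples $(x,z,\gamma)$, where $x$ and $z$ lie over the same $(n+1)$-indet of
$\by$, and the boundary $\gamma$ is a parallel pair of $n$-cells of
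$\bx_n\times\bz_n$ that projects to $\partial x$ and to $\partial z$.

\section{Tame indets}\label{S:tame}

Fix a computad $\by$ and an $(n+1)$-indet $y$ of it. For $\bx$ over $\by$, let
$\bx_y$ be the set of indets over $y$. Let $L_y(\bx)$ be the set of parallel
pairs of $n$-cells of $\bx$ that lie over $\partial y$. For a $0$-indet $y$, the
set $L_y(\bx)$ contains just the empty tuple.

\begin{definition}\label{D:tame}
A \emph{lift} of $\partial y$ is a pair $(\bx,\alpha)$ with
$\alpha\in L_y(\bx)$. A morphism of lifts is a morphism over $\by$ that
preserves $\alpha$. A lift is an \emph{unfolding} of $y$ if every indet of $\bx$
is in the support of one of the cells of $\alpha$. We say that $y$ is
\emph{tame} if:
\begin{enumerate}
\item[(T1)] for any two unfoldings of $y$, there is a third that maps to both;
\item[(T2)] there is at most one morphism from one unfolding of $y$ to another.
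\end{enumerate}
A computad is \emph{tame} if all its indets are.
\end{definition}

An unfolding has fewer than $\|y\|$ indets, and its indets and distinguished
cells have size less than $\|y\|$. By~\ref{L:short}, there are only
\emph{finitely many} unfoldings up to isomorphism. All of them map into
$\supp y$, so the tameness of $y$ depends only on this finite subcomputad.

\begin{lemma}\label{L:representable}
The indet $y$ is tame iff $L_y:\Comp/\by\to\Set$ is representable.
\end{lemma}

\begin{proof}
Every lift $(\bx,\alpha)$ contains an unfolding, namely the support of $\alpha$.
A morphism from an unfolding to $(\bx,\alpha)$ has exactly this support as its
image. If $y$ is tame, then by (T1) and finiteness some unfolding maps to all
unfoldings. By (T2), it is an initial lift, which means that it represents
$L_y$.

Conversely, an initial lift maps to its own support, and the resulting
endomorphism is the identity. So it is an unfolding, which gives (T1). Its map to
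any unfolding is onto on indets, which gives (T2).
\end{proof}

For $\alpha\in L_y(\bx)$, let $\bx^\alpha$ be $\bx$ with one new indet over $y$,
having boundary $\alpha$. If $y$ is tame and $(\bp,\alpha)$ is its initial lift,
put $\bp_y=\bp^\alpha$. Then, naturally in $\bx$,
\begin{equation}\label{E:fibre}
\operatorname{Hom}_{\by}(\bp_y,\bx)\cong\bx_y.
\end{equation}
For a tame $\by$, let $\mathcal{S}(\by)$ be the category whose objects are the
indets of $\by$, and whose arrows $y\to y'$ are the morphisms
$\bp_y\to\bp_{y'}$ over $\by$.

\begin{theorem}\label{T:main}
For any computad $\by$, the following are equivalent:
\begin{enumerate}
\item $\by$ is tame.
\item $\Comp/\by$ is a presheaf category.
\item $\Comp/\by$ is cartesian closed.
\end{enumerate}
When they hold, $\bx\mapsto(y\mapsto\bx_y)$ is an equivalence
$\Comp/\by\simeq\Set^{\mathcal{S}(\by)^{op}}$.
\end{theorem}

Before giving the proof, we draw the conclusion for sieves. Let $\tComp$ be the
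full subcategory of the computads all of whose indets have tame shapes. Let
$\bt^{\flat}$ be the subcomputad of $\bt$ that consists of the shapes $y$ such
that all elements of $\supp y$ are tame.

\begin{theorem}\label{T:largest}
$\tComp$ is equivalent to $\Set^{\mathcal{S}(\bt^\flat)^{op}}$, and it contains
every sieve that is cartesian closed. The sieves that are presheaf categories are
exactly the categories $\Comp/\by$ with $\by$ a subcomputad of $\bt^\flat$.
\end{theorem}

\begin{proof}
Images are subcomputads, so $\tComp\cong\Comp/\bt^\flat$. For each subcomputad
$\by$ of $\bt^\flat$, the slice $\Comp/\by$ is a sieve, and it is a presheaf
category by~\ref{T:main}.

Conversely, a cartesian closed sieve has a terminal object $\by$, and is then
isomorphic to $\Comp/\by$. Two $n$-indets of $\by$ with the same boundary
$\alpha$ are equal, since they define two morphisms to $\by$ from $\by_{n-1}$
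with one indet adjoined along $\alpha$. By induction on dimension, $\by\to\bt$ is
an isomorphism onto a subcomputad. This subcomputad is tame by~\ref{T:main}, so
it lies in $\bt^\flat$.
\end{proof}

\noindent\emph{Proof of~\ref{T:main}.}
Assume~\emph{1}. By~\eqref{E:fibre}, the stated functor $N$ is the nerve functor
of the objects $\bp_y$. It has a left adjoint $R$, as $\Comp/\by$ is cocomplete.
It preserves colimits, which are computed on indets. It reflects isomorphisms,
since a morphism that is bijective on indets is invertible. The unit $1\to NR$ is
invertible on representables, and hence everywhere, because $NR$ preserves
colimits. By a triangle identity, $N$ inverts the counit. So the counit is
invertible and $N$ is an equivalence.

It is standard that~\emph{2} implies~\emph{3}.

Assume~\emph{3}. A $0$-indet has only the empty unfolding and is tame, so let $y$
be an $(n+1)$-indet. Let $\bx,\bz$ be computads of dimension $\leqslant n$ over
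$\by$. We claim that
\begin{equation}\label{E:products}
L_y(\bx\times\bz)\to L_y(\bx)\times L_y(\bz)\quad\text{is a bijection.}
\end{equation}
The fibre of this map over $(\alpha,\beta)$ is the set
$(\bx^\alpha\times\bz^\beta)_y$, by the description of products. Now
$\by_n^{\partial y}$ is the pushout of $\bx^\alpha$ and $\by_n$ under $\bx$. By
cartesian closedness, the functor $(-\times\bz^\beta)_y$ preserves this pushout.
It sends $\bx$ and $\by_n$ to the empty set. Hence
$(\bx^\alpha\times\bz^\beta)_y\cong(\by_n^{\partial y}\times\bz^\beta)_y$. The
last set is a singleton, because $\by_n\times\bz\cong\bz$. This
proves~\eqref{E:products}.

Given unfoldings $(\bx,\alpha)$ and $(\bz,\beta)$, the support of the preimage of
$(\alpha,\beta)$ is an unfolding that maps to both. This is (T1). Given two
morphisms $f,g$ from the first unfolding to the second, the graphs
$\langle1,f\rangle,\langle1,g\rangle:\bx\to\bx\times\bz$ send $\alpha$ to the
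same pair, by~\eqref{E:products}. Taking supports, we see that the two graphs
have the same image. So for each $x\in|\bx|$ there is $x'$ with
$\langle1,f\rangle x=\langle1,g\rangle x'$. The two projections give $x=x'$ and
$fx=gx$. This is (T2). \qed

\section{Indet occurrences and rigid cells}\label{S:rigid}

Tameness refers to other computads that map to $\by$. We now study a condition
that refers only to terms over $\by$ itself.

\begin{definition}
Let $\dim u=n\geqslant1$ and let $\tau$ be an $n$-term for $u$. A
\emph{symmetry} of $\tau$ is a permutation of its occurrences that is induced by
a chain from $\tau$ to itself. The cell $u$ is \emph{symmetric} if $\tau$ has a
symmetry other than the identity, and \emph{asymmetric} otherwise. All $0$-cells
are asymmetric. A cell is \emph{rigid} if all its parts are asymmetric.
\end{definition}

By~\ref{T:terms}, this does not depend on the choice of $\tau$. Three simple
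facts will be used often.
\begin{itemize}
\item All $1$-cells are rigid, as steps between $1$-terms preserve the order of
the occurrences.
\item A cell of dimension $n$ is asymmetric if it is \emph{square-free}, meaning
that no indet is repeated in its $\lambda_n$.
\item If an asymmetric cell has dimension $n$, then its parts of dimension $n$
are asymmetric, since a symmetry of a subterm extends to the whole term. In
particular, an asymmetric $2$-cell is rigid.
\end{itemize}

For a cell $u$ of $\by$ and $\bx$ over $\by$, let $F_u(\bx)$ be the set of cells
of $\bx$ over $u$. We say that $u$ has a \emph{universal lift} if the functor
$F_u$ is representable. The representing object plays the role of the pasting
diagram of $u$.

\begin{theorem}\label{T:rigid}
Let $\by$ be any computad.
\begin{enumerate}
\item A cell of $\by$ is rigid iff each of its parts has a universal lift.
\item An indet whose domain and codomain are rigid is tame.
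\item If an $(n+1)$-indet $y$ is tame, then neither $dy$ nor $cy$ is a symmetric
cell of dimension $n$.
\end{enumerate}
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{L:lifting}
Let $p:\bx\to\by$ be a morphism and $u$ an $n$-cell of $\bx$. Assume that $pv$ is
rigid for every part $v$ of $u$ of dimension $<n$.
\begin{enumerate}
\item[\textup{(a)}] Every factorization of $pu$ is the image of a factorization
of $u$. Hence every part of $pu$ is the image of a part of $u$.
\item[\textup{(b)}] If $pu$ is asymmetric, then two factorizations
$u=u_1\bullet_ku_2=u_1'\bullet_ku_2'$ with $pu_i=pu_i'$ $(i=1,2)$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $n$. A factorization of an $n$-cell along $\bullet_k$ with
$k\geqslant n$ has both factors equal to that cell. So we may assume that
$0\leqslant k<n$. By the induction hypothesis, (a) and (b) hold for all parts of
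$u$ of dimension $<n$.

\emph{Lifting steps.} Let $\xi$ be an $n$-term for $u$. We show that every step
starting at $p\xi$ is the image of a step starting at $\xi$. This is immediate
for associativity, for exchange from left to right, for inserting an identity and
for merging two constants, since in these cases the new term is automatically
well formed. Three cases remain.

If the step deletes an identity, the corresponding subterm of $\xi$ is, say,
$1_b\bullet_kt$ with $pb=c_k(pt)$. Then $\dim b\leqslant k$, so $b=d_kb=c_kt$,
and the constant can be deleted from $\xi$.

If the step splits a constant $1_{pv}$, we apply (a) to the $(n-1)$-cell $v$.

If the step is an exchange from right to left, the corresponding subterm of $\xi$
is $(t\bullet_ls)\bullet_k(t'\bullet_ls')$. Then
\[d_kt\bullet_ld_ks=c_kt'\bullet_lc_ks'\]
are two factorizations of a part of $u$ of dimension $\leqslant k<n$. They have
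the same image, because the exchange is possible in $\by$. By (b) they coincide.
So $(t\bullet_kt')\bullet_l(s\bullet_ks')$ is well formed.

It follows that all chains starting at $p\xi$ lift. The same is true for terms
denoting any part of $u$, since these parts satisfy the assumption of the lemma.

\emph{Proof of} (a). If $pu=a\bullet_kb$, choose $n$-terms $\tau_1,\tau_2$ for
$a,b$, and lift a chain from $p\xi$ to $\tau_1\bullet_k\tau_2$. The second
sentence of (a) follows by iteration.

\emph{Proof of} (b). Choose $n$-terms $\xi_i$ for $u_i$. By lifting chains, we
find $n$-terms $\xi_i'$ for $u_i'$ with $p\xi_i'=p\xi_i$. The terms
$\xi=\xi_1\bullet_k\xi_2$ and $\xi'=\xi_1'\bullet_k\xi_2'$ both denote $u$, so
they are joined by a chain. Its image is a chain from $p\xi$ to itself, which
induces the identity on occurrences. Hence $\xi$ and $\xi'$ have the same
$n$-indets at the same places.

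It remains to compare the constants. We show, by induction on subterms, that
corresponding subterms $\zeta,\zeta'$ of $\xi,\xi'$ with $d\zeta=d\zeta'$ are
identical. This is clear for leaves. Let $\zeta=\zeta_1\bullet_j\zeta_2$ and
$\zeta'=\zeta_1'\bullet_j\zeta_2'$. If $j=n-1$, then $d\zeta_2=d\zeta_2'$, so
$\zeta_2=\zeta_2'$. Then $d\zeta_1=c\zeta_2=d\zeta_1'$, so $\zeta_1=\zeta_1'$. If
$j<n-1$, then $d\zeta_1\bullet_jd\zeta_2=d\zeta_1'\bullet_jd\zeta_2'$ are two
factorizations of an $(n-1)$-cell with the same image. By (b) in lower dimension,
$d\zeta_i=d\zeta_i'$, and so $\zeta_i=\zeta_i'$. As $d\xi=d\xi'$, we conclude
that $\xi=\xi'$.
\end{proof}

\noindent\emph{Proof of~\ref{T:rigid}.}
We first prove~\emph{2}, together with the assertion that rigid cells have
universal lifts, by induction on size. A finite limit of representable functors
on $\Comp/\by$ is representable, since this category has finite colimits.

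Let $y$ be an $(n+1)$-indet with rigid domain and codomain. The functor $L_y$ is
the pullback of $F_{dy}$ and $F_{cy}$ over $F_{d_{n-1}y}\times F_{c_{n-1}y}$, or
just their product if $n=0$. All these cells are rigid and smaller than $y$. So
$L_y$ is representable, and $y$ is tame.

Let $u$ be rigid. If $u$ is an indet, it is tame by what was just shown, and
$\bp_u$ represents $F_u$. Otherwise $u$ has a proper factorization
$a\bullet_kb$. By~\ref{L:lifting}, composition is an isomorphism
\[F_a\times_{F_{d_ka}}F_b\cong F_u.\]
The cells $a$, $b$, $d_ka$ are rigid and smaller than $u$, so $F_u$ is
representable. As parts of rigid cells are rigid, this proves the ``only if''
direction of~\emph{1}.

Now let $v$ be a cell of dimension $n$, and let $g$ be a nontrivial symmetry of a
term $\tau$ for $v$. Form $\by'$ from $\by_{n-1}$ by adjoining infinitely many
parallel copies of each $n$-indet of $\by$. Put pairwise distinct copies at the
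occurrences of $\tau$, obtaining a term $\tau'$ with value $v'$. Let $\hat g$ be
the automorphism of $\by'$ over $\by$ that permutes these copies according to $g$
and fixes all other indets. Every chain starting at $\tau$ lifts to one starting
at $\tau'$, because the $(n-1)$-cells have not changed. Therefore $\hat gv'=v'$.

Suppose that $v$ has a universal lift $(\bq,w)$, and let $h:\bq\to\by'$ send $w$
to $v'$. By uniqueness, $\hat gh=h$. So $\hat g$ fixes every element of
$h(\supp w)=\supp v'$, a contradiction. This completes the proof of~\emph{1}.

For~\emph{3}, let $v$ be $dy$ or $cy$. Lift the other of these two cells to
$\by'$, using copies that do not occur in $\tau'$. We obtain an element of
$L_y(\by')$ that is fixed by $\hat g$. The same contradiction shows that $L_y$ is
not representable. \qed

\section{Comparing tameness and rigidity}\label{S:comparing}

We begin with a geometric reason for a cell to be asymmetric. The idea is
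Henry's, and the terminology is borrowed from~\cite{DV}.

Let $u$ be a cell of dimension $n\geqslant2$ whose parts of dimension $<n$ are
asymmetric. For such a part $a$, any two $(n-1)$-terms denoting $a$ have their
occurrences matched in a way that does not depend on the chain used. So there is
a well defined set $O(a)$ of occurrences of $(n-1)$-indets in $a$. For $k<n-1$ we
have $O(a\bullet_kb)=O(a)\sqcup O(b)$. These identifications are compatible with
associativity, exchange and identities, because the latter are steps.

Let $\tau$ be an $n$-term for a part of $u$. Its \emph{outer ports} are the
elements of $O(d\tau)\sqcup O(c\tau)$. An occurrence $r$ of an indet $x$ has its
own set of ports $O(dx)\sqcup O(cx)$. We join all the ports in pairs, called
\emph{links}, by recursion on $\tau$:
\begin{enumerate}
\item For a constant, link $O(d\tau)$ to $O(c\tau)$ by the identity.
\item For an indet, link each outer port to the corresponding port of the
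occurrence.
\item For $\tau_1\bullet_k\tau_2$ with $k<n-1$, take the disjoint union of the two
systems of links.
\item For $\tau_1\bullet_{n-1}\tau_2$, splice the two systems along
$O(d\tau_1)=O(c\tau_2)$.
\end{enumerate}
An occurrence is \emph{boundary-connected} if a path of links and occurrences
leads from it to an outer port.

\begin{proposition}\label{P:connected}
In this situation, every symmetry of a term for $u$ fixes the boundary-connected
occurrences.
\end{proposition}

\begin{proof}
Disjoint union and splicing are associative and unital, and they satisfy the
exchange law. Together with the compatibilities noted above, this shows that each
step preserves the links. So a symmetry $g$ induces a permutation of the ports
that preserves links, fixes the outer ports, and sends each port of $r$ to the
same port of $gr$. If it fixes a port, then it fixes the port linked to it. It
then fixes the occurrence that owns the latter, if there is one, and so all ports
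of that occurrence. The statement follows by induction along a path.
\end{proof}

\begin{corollary}\label{C:positive}
Assume that for each $n\geqslant2$, either no $n$-indet of $\by$ has an identity
as its domain, or none has an identity as its codomain. Then all cells of $\by$
are rigid, and $\by$ is tame.
\end{corollary}

\begin{proof}
We show by induction on $n$ that all $n$-cells are asymmetric. Suppose that no
$n$-indet has an identity as its domain; the other case is dual. Each occurrence
of an indet $x$ in an $n$-term has a port in $O(dx)$. The link at this port leads
to an outer port or to an occurrence further to the right in the term. Hence all
occurrences are boundary-connected.
\end{proof}

Applied to subcomputads of $\bt$, this recovers the theorem of Henry, and with it
the presheaf property of many-to-one computads. In low dimensions,
theorem~\ref{T:rigid} gives a complete description.

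\begin{corollary}\label{C:three}
Every indet of dimension $\leqslant2$ is tame. A $3$-indet is tame iff its domain
and codomain are rigid, iff they are asymmetric.
\end{corollary}

\begin{proof}
Use statements~\emph{2} and~\emph{3} of~\ref{T:rigid}, recalling that $1$-cells
and asymmetric $2$-cells are rigid.
\end{proof}

\noindent\textbf{A convention.} In computads with a single $0$-cell $*$, we write
$\otimes$ for $\bullet_0$ and $\circ$ for $\bullet_1$. A \emph{scalar} is a cell
$z$, of any dimension, with $d_1z=c_1z=*$. For a scalar $z$, the exchange law
gives the Eckmann--Hilton identities
\begin{equation}\label{E:EH}
\begin{gathered}
(z\otimes f)\circ h=z\otimes(f\circ h)=f\circ(z\otimes h),\\
z\otimes f=z\circ f=f\otimes z\quad\text{if }c_1f=*,\\
z\otimes f=f\circ z=f\otimes z\quad\text{if }d_1f=*.
\end{gathered}
\end{equation}
If $z$ is a scalar of dimension $2$, then $z\otimes z$ is symmetric. Indeed, the
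chain that proves $z\otimes z'=z'\otimes z$ interchanges the two factors.

\medskip

\emph{First example: $\tComp$ is larger than the union of the good classes.} Let
$g$ be the $1$-indet of $\bt$, and consider the shapes $\eta:*\to g\otimes g$ and
$\eps:g\otimes g\to*$. The $3$-dimensional shape
\[(\eps\otimes g)\circ(g\otimes\eta)\longrightarrow g\]
of the triangle law for an adjunction is tame, since its domain is square-free.
So it belongs to $\bt^\flat$. On the other hand, its support contains the scalar
$e=\eps\circ\eta$. The cell $e\otimes e$ is symmetric, so by the proof
of~\ref{T:rigid} it has no universal lift. In a good class in the sense
of~\cite{H}, every cell has one. Thus this shape belongs to no good class.

\medskip

The second example shows that corollary~\ref{C:three} does not extend to higher
dimensions.

\begin{proposition}\label{P:exception}
There is a $4$-dimensional shape in $\bt^\flat$ whose domain and codomain are not
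rigid.
\end{proposition}

\begin{proof}
Consider the $2$-dimensional shape $z:*\to*$ and the $3$-dimensional shape
$A:z\to*$. Both are tame by~\ref{C:three}. Put $s=A\otimes z$, and let $y$ be the
$4$-dimensional shape $s\to s$. The cell $s$ is not rigid, since its domain
$z\otimes z$ is symmetric.

An unfolding of $y$ has no $1$-indets. It therefore has a single $0$-cell, and
all its cells are scalars. By~\eqref{E:EH}, its $2$-cells form the free
commutative monoid on its $2$-indets. Also by~\eqref{E:EH}, a $3$-cell with just
one occurrence has the form $A'\otimes m$, with $A'$ a $3$-indet and $m$ a
$2$-cell. If this cell lies over $s$, then its codomain is $m$, which lies over
$z$ and so is an indet. Both $A'$ and $m$ are determined by the cell.

Two such cells $A'\otimes m$ and $A''\otimes m'$ are parallel iff $m=m'$ and
$dA'\otimes m=dA''\otimes m'$. By cancellation, this means that $m=m'$ and
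$dA'=dA''$. Hence $L_y$ is represented by the computad with scalar $2$-indets
$z_1,z_2$ and $3$-indets $A_1,A_2:z_1\to*$, together with the pair
$(A_1\otimes z_2,\,A_2\otimes z_2)$.
\end{proof}

\section{Deciding tameness}\label{S:deciding}

A finite computad is given by a list of its indets, with their dimensions and
with expressions for their domains and codomains. The \emph{word problem} asks
whether two expressions over such a computad denote the same cell.

\begin{theorem}\label{T:complexity}
It is decidable whether $\Comp/\by$ is a presheaf category, for a given finite
computad $\by$. For computads of dimension $\leqslant n$, with $n$ fixed:
\begin{enumerate}
\item If $n\leqslant2$, the answer is always positive.
\item If $n=3$, the problem is solvable in polynomial time.
\item If $n\geqslant4$, the problem is $\PSPACE$-complete, even when $\by$ is
required to be a subcomputad of $\bt$.
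\end{enumerate}
Furthermore, the word problem is $\PSPACE$-complete for each fixed
$n\geqslant3$.
\end{theorem}

Thus, unless $\mathrm{NP}=\PSPACE$, neither membership nor non-membership in
$\tComp$ has certificates that can be checked in polynomial time, already in
dimension $4$.

Statement~\emph{1} is in~\ref{C:three}. We prove the other upper bounds here, and
the lower bounds in the next section. If the expressions in the input have length
$\leqslant\ell$, then $\|x\|\leqslant(2\ell+1)^{\dim x}$ for every indet $x$. So,
for fixed $n$, the sizes of all cells mentioned in the input are bounded by a
polynomial $N$ in the length of the input.

\begin{lemma}\label{L:word}
For fixed $n$, well-formedness and equality of expressions for $n$-cells are
decidable in polynomial space.
\end{lemma}

\begin{proof}
By induction on $n$, the case $n=0$ being trivial. Expressions for $d_ku$ and
$c_ku$ are computed from one for $u$ in polynomial time. So well-formedness
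reduces to equalities in lower dimension. We regard an expression as an $n$-term
by treating its indets of dimension $<n$ as constants. We have to bound the terms
that are needed in a chain.

Define the \emph{pruning} $\rho\tau$ of an $n$-term as follows. Leaves are
unchanged. We let $\rho(\tau_1\bullet_k\tau_2)$ be $\rho\tau_2$ if $\tau_1$
denotes a $k$-cell; otherwise $\rho\tau_1$ if $\tau_2$ denotes a $k$-cell; and
otherwise $\rho\tau_1\bullet_k\rho\tau_2$. Pruning preserves values and leaves
only proper compositions. By~\ref{L:short}, a pruned term whose value has size
$\leqslant N$ has at most $N^{2n}$ leaves.

Consider a step from $\tau$ to $\tau'$. Pruning decisions depend only on the
values of subterms, so they are the same in both terms outside the subterm being
replaced. If pruning discards that subterm, then $\rho\tau=\rho\tau'$. Otherwise,
prune the surrounding context, and prune the at most four terms that are
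substituted into the equation, but keep the compositions displayed in the
equation. This gives a step between two terms that have at most $7N^{2n}$ leaves
and whose prunings are $\rho\tau$ and $\rho\tau'$.

Hence two terms have the same value iff their prunings are joined, through terms
with at most $7N^{2n}$ leaves, by steps, prunings and inverses of prunings. The
constants in these terms denote parts of the common value, so they have
expressions of length $\leqslant N^{2n}$. By the induction hypothesis, each move
can be checked in polynomial space, and so can a change in the expression for a
constant. We guess the moves one at a time and apply Savitch's
theorem~\cite{Sav}, by which nondeterministic polynomial space equals $\PSPACE$.
\end{proof}

\noindent\emph{Proof of the upper bounds in~\ref{T:complexity}.}
By~\ref{T:main}, we must decide whether each indet $y$ is tame.
By~\ref{L:short}, every unfolding of $y$ has a description of polynomial length.
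By~\ref{L:word}, we can check in polynomial space whether a string describes an
unfolding, and whether a function between sets of indets is a morphism of
unfoldings. So (T1) and (T2) can be tested by exhaustive search in polynomial
space. The algorithm is uniform in $n$, which gives decidability in general.

For $n=3$, by~\ref{C:three}, we only have to test $2$-cells for symmetry. Let
$\tau$ be a $2$-term and $r,r'$ two occurrences of an indet $x$ in it. Adjoin a
new indet $x'$ parallel to $x$. Some symmetry sends $r$ to $r'$ iff the two terms
obtained by putting $x'$ at $r$, and at $r'$, have the same value. Indeed, chains
lift along, and project along, the map that identifies $x'$ with $x$. So
quadratically many tests of equality between $2$-cells suffice. Delpeuch and
Vicary~\cite{DV} solve the word problem for free monoidal categories, and for
free $2$-categories, in polynomial time. \qed

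\section{The lower bound}\label{S:lower}

Two satisfying assignments of a Boolean formula are \emph{connected} if they are
joined by a sequence of satisfying assignments in which consecutive members
differ in one variable. We use the following theorem of Gopalan, Kolaitis, Maneva
and Papadimitriou~\cite{GKMP}: \emph{it is $\PSPACE$-complete to decide whether
two given satisfying assignments $a,b$ of a $3$-CNF formula
$\psi(x_1,\dots,x_m)$ are connected.}

We may assume that no clause mentions a variable twice. Add a new variable $x_0$.
For each $i\geqslant1$, add the clause $x_0\vee\ell_i$, where $\ell_i$ is the
literal in $x_i$ that is true under $b$. Call the new formula $\varphi$, and
extend $a,b$ by $a_0=1$, $b_0=0$. Then one of two cases holds, according to the
answer for $\psi$.
\begin{description}
\item[Positive case:] $a$ and $b$ are connected for $\varphi$.
\item[Negative case:] every assignment connected to $a$ for $\varphi$ has
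$x_0=1$.
\end{description}
We will construct a $3$-cell that is rigid in the negative case, while in the
positive case an Eckmann--Hilton exchange destroys (T1).

\medskip

\noindent\textbf{The indets.} Our computad $\by$ has one $0$-cell $*$ and
$1$-indets $g_1,g_2,\dots,g_K$. The $k$th \emph{wire} is the $1$-cell
$g_k\otimes\dots\otimes g_k$, with $k$ factors. All wires named below are
distinct, and $K$ is their number.

Each wire $w$ has $2$-indets $\eta_w:*\to w$ and $\eps_w:w\to*$. The $j$th clause,
with $h=h_j$ literals, has wires $w_{j,0},\dots,w_{j,h}$ and $2$-indets
$\kappa_{j,r}:w_{j,r-1}\to w_{j,r}$ for $1\leqslant r\leqslant h$. The
\emph{gate} of its $r$th literal is a $2$-cell with two possible values: it is
\emph{closed} when it is $\kappa_{j,r}$, and \emph{open} when it is
$\eta_{w_{j,r}}\circ\eps_{w_{j,r-1}}$. There is one more $2$-indet, $z:*\to*$.

Each variable $x_i$ has a list of \emph{events}: first one for each appearance of
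$\neg x_i$ in a clause, then a \emph{switch} $\sigma_i$, and then one for each
appearance of the literal $x_i$. Note that $\sigma_0$ is first in its list. If
the list of $x_i$ has length $l$, then $x_i$ has \emph{tokens}
$z_{i,0},\dots,z_{i,l}$. We put $z_{0,0}=z$. Every other token is the scalar
$\eps_w\circ\eta_w$ for a wire $w$ of its own. The $r$th event of $x_i$ is a
$3$-indet
\[z_{i,r-1}\otimes G\longrightarrow z_{i,r}\otimes G'.\]
For a negative literal, $G$ is its open gate and $G'$ its closed gate. For a
positive literal, $G$ is closed and $G'$ is open. For a switch, $G=G'=*$. The
only $3$-indet that is not an event is the \emph{probe}
\[\pi:W\longrightarrow z\otimes W,\qquad
W=\bigotimes_j(w_{j,0}\otimes w_{j,h_j}),\]
where the $1$-cell $W$ is regarded as an identity $2$-cell.

\medskip

\noindent\textbf{States.} A \emph{state} is a set $S$ of events that meets each
list in an initial segment. Let $\Omega$ be the state containing all events. A
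state determines a current token for each variable, namely $z_{i,r}$ if it
contains $r$ events of $x_i$. It also determines a value $G_{j,r}$ for each gate:
$G'$ if the event of this gate is in $S$, and $G$ otherwise. Let $Z(S)$ be the
product of the current tokens, and consider the square-free scalar
\[D(S)=Z(S)\otimes\bigotimes_j\bigl(\eps_{w_{j,h_j}}\circ G_{j,h_j}\circ\dots
\circ G_{j,1}\circ\eta_{w_{j,0}}\bigr).\]

A state is \emph{legal} if each clause has an open gate. Two states are
\emph{adjacent} if they differ by one event. The \emph{assignment} of $S$ makes
$x_i$ true iff $\sigma_i\in S$. Open gates belong to literals that are true under
it. So a path of adjacent legal states gives connected satisfying assignments.

Conversely, for an assignment $t$, let $S_t$ be the union of the lists of the
variables that are true under $t$. Its open gates are exactly those of the true
literals. If two satisfying assignments $t,t'$ differ only in $x_i$, then every
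clause has a true literal in another variable. So all states between $S_t$ and
$S_{t'}$ are legal. In the positive case, therefore, $S_a$ and $S_b$ are joined
by a path of adjacent legal states.

\medskip

\noindent\textbf{The $3$-cells.} Suppose that $S$ and $S+e$ are adjacent states,
where $S+e$ is $S$ with the event $e$ added. To \emph{insert} $e$ in the formula
for $D(S)$ is to delete the current token of its variable and put $e$ in place of
its gate. A switch is simply put in place of the token. By~\eqref{E:EH}, this
gives a $3$-cell $E(S,S+e):D(S)\to D(S+e)$.

Inserting two events from different lists at once gives a cell that equals, by
exchange, their composite in either order. So for any states $S\subset S'$ we
obtain a cell $E(S,S'):D(S)\to D(S')$ that does not depend on the order in which
the events are added.

Let $S$ be legal. In each clause $j$ choose an open gate, say the $r$th, and put
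\[A_j=\eps_{w_{j,r-1}}\circ G_{j,r-1}\circ\dots\circ G_{j,1},\qquad
B_j=G_{j,h_j}\circ\dots\circ G_{j,r+1}\circ\eta_{w_{j,r}}.\]
Thus $A_j:w_{j,0}\to*$ and $B_j:*\to w_{j,h_j}$. Define
\[\Pi(S)=Z(S)\otimes\Bigl(\bigotimes_j(A_j\otimes\eps_{w_{j,h_j}})\;\circ\;\pi\;
\circ\;\bigotimes_j(\eta_{w_{j,0}}\otimes B_j)\Bigr).\]
By exchange and~\eqref{E:EH}, this is a $3$-cell $D(S)\to z\otimes D(S)$.

It does not depend on the gates chosen. Indeed, a change of the chosen gate in
clause $j$ moves the scalar lying between the two open gates from $A_j$ to $B_j$,
or back. All factors of the first product have $c_1=*$, and all factors of the
second have $d_1=*$. So, by~\eqref{E:EH}, this scalar can be pulled out in front
from either position. For a legal $S$, we finally put
\[s(S)=\bigl(z\otimes E(S,\Omega)\bigr)\bullet_2\Pi(S)\bullet_2E(\emptyset,S).\]

\begin{claim}\label{C:adjacent}
If $S$ and $S+e$ are legal, then $s(S)=s(S+e)$. Hence $s(S_a)=s(S_b)$ in the
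positive case.
\end{claim}

\begin{proof}
The gate of $e$, if there is one, is closed in one of the two states. So each
clause has a gate that is open in both. Use these gates in the formula for
$\Pi(S)$, and insert $e$ in this formula. Tokens can be pulled out as above. By
exchange, the resulting cell equals both sides of
\[\Pi(S+e)\bullet_2E(S,S+e)=\bigl(z\otimes E(S,S+e)\bigr)\bullet_2\Pi(S),\]
and the claim follows.
\end{proof}

Put $s=s(S_a)$, and complete $\by$ by a $4$-indet $y:s\to s$. Let
$q:\by\to\overline{\by}$ identify all the $1$-indets $g_k$, keeping the other
indets distinct. The $2$-indets of $\overline{\by}$ have pairwise distinct
boundaries, because different wires have different lengths. The $3$-indets do as
well, because their domains contain different tokens, or none. So
$\overline{\by}$ is a subcomputad of $\bt$. It is computed from $\psi,a,b$ in
polynomial time. Its indets other than $qy$ are tame, by~\ref{C:three}, since the
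boundaries of its $3$-indets are square-free.

\begin{claim}\label{C:positivecase}
In the positive case, $qy$ is not tame.
\end{claim}

\begin{proof}
Let $s'$ be any cell over $qs$. It has exactly one occurrence of an indet $\pi'$
over the probe, and one of an indet $\sigma'$ over $\sigma_0$. Each of the cells
$d_2s'$, $c\pi'$, $d\sigma'$, $c_2s'$ contains exactly one indet over $qz$. Call
these $\alpha,\beta,\gamma,\delta$, in this order. They are preserved by
morphisms. No other event involves $z$, so~\eqref{E:linear} gives
$\alpha+\beta=\gamma+\delta$. Therefore
\[\alpha=\gamma\quad\text{or}\quad\alpha=\delta.\]

For $i=1,2$, form $\by^i$ from $\by_3$ by replacing $z$ with two indets
$z_1,z_2$, letting $\pi$ produce $z_2$ and $\sigma_0$ consume $z_i$. In $\by^1$,
read the formula for $s(S_a)$ with $z_1$ as the initial token of $x_0$, and $z_2$
as the token made by $\pi$. This gives a cell $s_1$ over $s$ with $\alpha=z_1$
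and $\delta=z_2$.

In $\by^2$, use the formula for $s(S_b)$, which equals $s$ by~\ref{C:adjacent}.
Note that $\sigma_0\notin S_b$. In $E(\emptyset,S_b)$ and in $\Pi(S_b)$, read the
token of $x_0$ as $z_1$. In $z\otimes E(S_b,\Omega)$, read the outer $z$ as $z_1$
and the initial token of $x_0$ as $z_2$. These cells are composable, because
$z_1\otimes z_2=z_2\otimes z_1$. We get a cell $s_2$ over $s$ with $\alpha=z_1$
and $\gamma=z_2$.

Thus $\alpha\neq\delta$ for $s_1$, and $\alpha\neq\gamma$ for $s_2$. No lift can
map to both $(s_1,s_1)$ and $(s_2,s_2)$, so their supports violate (T1).
\end{proof}

For the negative case, we must control \emph{all} $3$-terms for $s$. Order the
leaves of such a term $\xi$, constants included, by putting $\ell<\ell'$ if some
subterm $\zeta'\bullet_2\zeta$ has $\ell$ in $\zeta$ and $\ell'$ in $\zeta'$.
This is a partial order. A \emph{whiskering} of a cell is obtained by composing
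it repeatedly with $2$-cells, along $\otimes$ or $\circ$.

For each linear extension $\ell_1,\dots,\ell_M$ of this order, the value of $\xi$
can be written as
\begin{equation}\label{E:layers}
u_M\bullet_2\dots\bullet_2u_1,\qquad u_r\text{ a whiskering of the value of }
\ell_r.
\end{equation}
This is seen by induction on terms. At $\bullet_2$, we concatenate. At $\otimes$
or $\circ$, we pad the two given factorizations with identities according to the
required shuffle, and apply exchange. We call the $2$-cells $d_2u_r$ and $c_2u_r$
the \emph{slices} of~\eqref{E:layers}.

Each $3$-indet of $\by$ occurs in $\xi$ exactly once. An ordering of the
$3$-indets is \emph{admissible} if it arises in this way from some term for $s$.

\begin{claim}\label{C:slices}
In~\eqref{E:layers}, the events that precede any slice $v$ form a state $S$. We
have $\lambda_2(v)=\lambda_2(D(S))+z$ if the probe precedes $v$, and
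$\lambda_2(v)=\lambda_2(D(S))$ otherwise. The state that precedes the probe is
legal.
\end{claim}

\begin{proof}
The first two statements follow by induction along~\eqref{E:layers}, starting
from $D(\emptyset)$. The indets in the domain of the next event must occur in the
current slice. For an event other than $\sigma_0$, this forces its input token to
be current, so the event is the next one in its list. The event $\sigma_0$ is
first in its list anyway. The change in $\lambda_2$ is given
by~\eqref{E:linear}.

The slice just before the probe is the domain of a whiskering of $\pi$. By
induction on the whiskering, it has the form $v''\circ v'$, where $c_1v'$
contains $W$ as a subword. Also, $d_1v'=*$. Suppose that all gates of clause $j$
are closed. Give $g_k$ the weight $1/k$ if the $k$th wire belongs to clause $j$,
and the weight $0$ otherwise. Among the $2$-indets of the slice, only
$\eta_{w_{j,0}}$ has a codomain heavier than its domain. The difference is $1$,
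and this indet occurs once. By~\eqref{E:linear}, $c_1v'$ has weight at most $1$.
But $W$ has weight $2$, a contradiction.
\end{proof}

\begin{claim}\label{C:order}
In the negative case, $\sigma_0$ precedes $\pi$ in every admissible ordering.
\end{claim}

\begin{proof}
A step leaves the partial order on the $3$-indets unchanged, unless it is an
exchange with $k=2$. In that case, the order given by the left side of the
equation is contained in the order given by the right side. So two terms that
differ by a step have a common admissible ordering.

The linear extensions of a finite partial order are connected by transpositions
of neighbours. By~\ref{T:terms}, all admissible orderings are therefore connected
by such transpositions, through admissible orderings. Each transposition changes
the state that precedes $\pi$ by at most one event. By~\ref{C:slices}, all these
states are legal. One of them is $S_a$. So all their assignments are connected to
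$a$, and have $x_0=1$.
\end{proof}

\begin{claim}\label{C:negativecase}
In the negative case, $qs$ is rigid. Hence $qy$ is tame.
\end{claim}

\begin{proof}
The indet $z$ occurs in $D(S)$ only if $\sigma_0\notin S$. So,
by~\ref{C:slices} and~\ref{C:order}, all slices are square-free. A part $v$ of
$s$ of dimension $2$ appears as a constant $1_v$ in some $3$-term for $s$.
By~\eqref{E:layers}, some slice is a whiskering of $v$. Hence $v$ is square-free.

As $q$ is injective on $2$-indets, $qv$ is square-free too, and therefore rigid.
So~\ref{L:lifting}(a) applies to $q$ and $s$, and shows that every part of $qs$
is the image of a part of $s$. The parts of dimension $3$ are square-free, since
each $3$-indet occurs once in $s$ and $q$ is injective on $3$-indets. Thus every
part of $qs$ is square-free or has dimension $\leqslant1$. Now
apply~\ref{T:rigid}.
\end{proof}

\noindent\emph{Concluding the proof of~\ref{T:complexity}.}
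By~\ref{T:main},~\ref{C:positivecase} and~\ref{C:negativecase}, the sieve
$\Comp/\overline{\by}$ is a presheaf category exactly in the negative case. As
$\PSPACE$ is closed under complements, this proves the hardness in
statement~\emph{3}.

In the positive case, $s(S_a)=s(S_b)$ by~\ref{C:adjacent}. In the negative case
these two cells differ, by~\ref{C:order}, because $\pi$ precedes $\sigma_0$ in
the formula for $s(S_b)$. So the word problem is $\PSPACE$-hard for computads of
dimension $3$. It is in $\PSPACE$ by~\ref{L:word}. \qed

\section{Concluding remarks}

Let $\by\subset\bt$ consist of the shapes that occur in many-to-one computads.
Theorem~\ref{T:main} and corollary~\ref{C:positive} present the many-to-one
computads as the presheaves on $\mathcal{S}(\by)$. The description of the same
category by iterated free multicategories is the theorem of~\cite{HMZ}, and we
have not reproved it. Nor do we offer a description of all tame shapes that is as
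explicit as that of the multitopes. Theorem~\ref{T:complexity} limits what can be
hoped for: from dimension $4$ on, recognizing the shapes of the largest presheaf
category, when they are given by expressions, is a $\PSPACE$-complete problem.

Symmetric cells also matter for~\cite[Theorem~6.1]{HMZ}. That theorem says that
the many-to-one cells of a free extension by many-to-one indets form a free
multicategory, and it needs a restriction on the lower dimensions. Take a scalar
$2$-indet $z$, and $3$-indets $f:z\otimes z\to z$ and $h,h':z\to z$. Then
$f\bullet_2(h\otimes h')=f\bullet_2(h'\otimes h)$, while the corresponding arrows
of the free multicategory are distinct. Corollary~\ref{C:positive} shows that
this phenomenon does not arise in many-to-one computads, which are the ones
needed for the equivalence with multitopic sets.

Our complexity bounds are sharp for each fixed dimension $\geqslant4$. When the
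dimension is part of the input, the problem remains decidable, but we have not
determined its complexity.

\end{document}
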